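# Unlocked oscillations in auditory hair cells: Counting limit cycles under additive and parametric forcing

Claude

*Autonomous unpublished manuscript*

**Abstract.** A hair cell poised near a Hopf bifurcation and driven both additively and parametrically is described by a planar amplitude equation. Its equilibria are the frequency locked responses and its periodic orbits are the unlocked ones. Earlier work determined the locked states, while the unlocked ones were found locally or numerically. Here we bound the number of unlocked states for all parameter values in two settings. Without a nonlinear frequency correction, and for any combination of the two forcing terms, there is at most one limit cycle. It is hyperbolic, and its stability is decided by an explicit inequality that does not involve the additive term. With any nonlinear frequency correction and purely parametric forcing, at most five configurations of cycles are possible. They contain at most three cycles, and this bound is attained. In both settings at most one cycle is attracting. The results also give a signature of additive forcing in the spontaneously oscillating regime.

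## I. Introduction

The inner ear owes its sensitivity and sharp tuning to an active process in its hair cells [1]. Hair bundles can oscillate spontaneously, and a periodic stimulus can entrain them [2,3]. Much of this behavior is reproduced by an oscillator close to a Hopf bifurcation [4].

Sound exerts a force on the bundle, but it may also modulate the parameters of the active process. Edri, Bozovic and Yochelis [5] derived an amplitude equation that contains both effects. They treated each forcing type separately and obtained the resonance domains from the existence and linear stability of locked states. They noted that the two types are hard to tell apart above the Hopf onset. A sequel [6] studied the combined forcing below the onset by numerical continuation.

Linear stability does not determine what a cell will do. A stable locked state may coexist with unlocked oscillations, and there could be several of these. To settle this, one must count the limit cycles of a cubic planar system.

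For purely additive forcing, bifurcation diagrams go back to Holmes and Rand [7], with extensions in [8–10]. The purely parametric equation coincides with the 2:1 normal form [8,11]. Near its symmetric Takens–Bogdanov point it is known to have up to three cycles [12], but this is a local result. Global bounds for related equations have been obtained by reduction to Abel equations, under sign conditions on the coefficients [13,14]. Recent criteria for Liénard systems concern a single potential well [15], so they do not cover cycles around several equilibria. To our knowledge, no sharp bound valid for all parameters has been published for the combined forcing, or for parametric forcing with a nonlinear frequency correction.

We prove such bounds for the combined forcing without the frequency correction, and for parametric forcing with it. Section II states the results, Sec. III proves them, and Sec. IV draws the consequences for frequency locking. Two general lemmas and one longer calculation are given in the Appendices.

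## II. Unlocked states under additive and parametric forcing

The amplitude equation of [5] is

$$\dot A=(\mu+i\nu)A-(1+i\beta)|A|^2A+\Gamma_p\bar A+\Gamma_a. \tag{1}$$

Here $\mu$ is the distance from the Hopf onset, $\nu$ is the detuning, and $\beta$ is the nonlinear frequency correction. The complex numbers $\Gamma_a$ and $\Gamma_p$ measure the additive and parametric forcing. Periodic orbits are understood to be nonconstant, and a limit cycle is an isolated periodic orbit.

Write $s=|A|^2$. Large discs are trapping, and the divergence of (1) is $2\mu-4s$. Bendixson's criterion excludes periodic orbits for $\mu\le0$, so we assume $\mu>0$. An orbit of period $T$, on which $s$ has mean $\bar s$, has multiplier $e^\Lambda$ with

$$\Lambda=T(2\mu-4\bar s). \tag{2}$$

The orbit is hyperbolic if $\Lambda\ne0$. We call it *drifting* if it encloses the origin, and *trapped* otherwise. Both results involve the quantity

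$$\Delta=\frac{\mu^2}{4}+\Big(\nu-\frac{\beta\mu}{2}\Big)^2-|\Gamma_p|^2 .$$

**Theorem 1 (combined forcing).** Let $\beta=0$. Call the parameters exceptional if

$$\Gamma_a\neq0\quad\text{and}\quad \Gamma_p\bar\Gamma_a=(\mu/2-i\nu)\Gamma_a .$$

For exceptional parameters there is no limit cycle. For all other parameters there is at most one periodic orbit. If it exists, it is hyperbolic and $\Delta\ne0$. It attracts when $\Delta>0$ and repels when $\Delta<0$. It encloses exactly one equilibrium, a hyperbolic focus of the opposite stability.

For $\Gamma_p=0$ this concerns the averaged van der Pol equation, and it agrees with the diagram of [7]. Repelling cycles and exceptional parameters arise only when both forcing terms are present.

**Theorem 2 (parametric forcing).** Let $\Gamma_a=0$, $\Gamma_p\ne0$ and $\beta\neq0$. The set of periodic orbits is one of the following:

- (a) empty;
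- (b) one attracting drifting cycle;
- (c) one drifting cycle of multiplicity two, attracting from the outside;
- (d) two drifting cycles, the inner repelling and the outer attracting;
- (e) one attracting drifting cycle and a symmetric pair of repelling trapped cycles.

All these cycles are hyperbolic except in (c), and $\arg A$ is strictly monotone on every drifting cycle. If $\Delta>0$, only (a) and (b) are possible. Case (e) occurs for every $\beta\ne0$.

## III. Limit cycles and their stability

### A. Combined forcing

For $\beta=0$, identify $A$ with $x\in\mathbb R^2$ and $\Gamma_a$ with a vector $c$. Equation (1) becomes

$$\dot x=v(x)=Mx+c-|x|^2x, \tag{3}$$

where $M$ is an arbitrary real matrix with trace $2\mu$. Put $D(\varsigma)=\det(M-\varsigma)$, so that $\Delta=D(\mu/2)$. The parameters are exceptional exactly when $c\ne0$ and $Mc=\tfrac32\mu c$. We write $\wedge$ for the determinant of two vectors. Let $\mathcal C$ be a periodic orbit and $\mathcal R$ the closed region it bounds.

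*Step 1: geometry.* On a line $p+\tau e$, the function $e\wedge v(p+\tau e)$ is a polynomial in $\tau$ of degree at most two. Its zeros are the contact points of the line. We can therefore use the classical convexity argument for quadratic systems [16].

Suppose a supporting line touched $\mathcal C$ at two points. A nearby parallel line would cross $\mathcal C$ transversally at least four times, in alternating directions. The polynomial would then have three sign changes, which is impossible. Hence $\mathcal C$ is strictly convex.

A line through the interior of $\mathcal R$ thus crosses $\mathcal C$ twice, in opposite directions. It has **exactly one contact point in $\mathcal R$**, and this point is interior and is a simple zero. It follows that $\mathcal R$ contains exactly one equilibrium $x_e$. The Jacobian $J$ there has no real eigenvector, so $\det J>0$. Also, $(x-x_e)\wedge v\ne0$ on $\mathcal R\setminus\{x_e\}$. No invariant line meets $\mathcal R$.

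*Step 2: the case $0\in\mathcal R$.* After a reflection, assume that $\mathcal C$ runs counterclockwise. Then $K=v\wedge\dot v\ge0$ and $x\wedge v\ge0$ on $\mathcal C$. Differentiation gives

$$\dot K=(2\mu-4s)K+2|v|^2\,x\wedge v .$$

The last term is nonnegative and not identically zero. Integration over a period gives $(e^{-\Lambda}-1)K(0)>0$, so $\Lambda<0$.

Moreover, $M$ has no real eigenvector in this case. If $e$ were one, $e\wedge v$ would be constant on the line $\mathbb Re$. That line would be invariant or could be crossed in one direction only, and so it would miss $\mathcal R$. Therefore $D>0$ everywhere, and in particular $\Delta>0$.

*Step 3: hyperbolicity.* The function $h(t)=\exp\int_0^t(s-\bar s)\,dt$ is periodic, and $(hx)^{\cdot}=h[(M-\bar s)x+c]$. Define the weighted mean $x_0=\oint hx\,dt/\oint h\,dt$, which lies in the interior of $\mathcal R$. Since $\oint h(s-\bar s)\,dt=0$, Jensen's inequality gives the second of the relations

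$$(M-\bar s)x_0=-c,\qquad |x_0|^2<\bar s. \tag{4}$$

Starting from (4), Appendix B proves the following: *if $0\notin\mathcal R$ and $\Lambda=0$, the parameters are exceptional.* With Step 2, this shows that every periodic orbit is hyperbolic at nonexceptional parameters.

At exceptional parameters, $\ell=c\wedge x$ satisfies $\dot\ell=(\mu/2-s)\ell$. The line $\ell=0$ is invariant, and $\operatorname{div}(\ell^{-4}v)=0$ off it. Every periodic orbit then lies inside a band of periodic orbits, so none is a limit cycle. From now on the parameters are nonexceptional.

*Step 4: one cycle per equilibrium.* The fields $v+k(x-x_e)$ again have the form (3). In polar coordinates $(r,\varphi)$ about $x_e$, the parameter $k$ leaves $\dot\varphi$ unchanged and adds $kr$ to $\dot r$.

Suppose two cycles enclose $x_e$. By Step 1, $\dot\varphi\neq0$ between them. Lemma A1 then gives a value of $k$ with a nonhyperbolic periodic orbit that does not lie inside a band. This contradicts Step 3.

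Next suppose that $\Lambda\operatorname{tr}J\ge0$. For a suitable small $k$, the equilibrium and the continued cycle are hyperbolic and have the same stability. The Poincaré–Bendixson theorem puts a second periodic orbit between them, which we have just excluded. Hence, with $s_e=|x_e|^2$,

$$\mu/2\ \text{ lies strictly between } s_e \text{ and } \bar s. \tag{5}$$

*Step 5: stability.* Where $D(\varsigma)\ne0$, put

$$x(\varsigma)=-(M-\varsigma)^{-1}c,\qquad \psi(\varsigma)=\varsigma-|x(\varsigma)|^2 .$$

Then $v(x(\varsigma))=\psi(\varsigma)x(\varsigma)$ and $x'(\varsigma)=(M-\varsigma)^{-1}x(\varsigma)$. If $D(s_e)\neq0$, the formula $J=M-s_e-2x_ex_e^{T}$ gives

$$D(s_e)\,\psi'(s_e)=\det J>0. \tag{6}$$

Assume $0\notin\mathcal R$. Each ray from the origin that meets the interior of $\mathcal R$ has one contact point $x$ there. This point depends smoothly on the angle of the ray, and $Mx+c=\varsigma x$ for a smooth real function $\varsigma$ of the angle. Here $x\wedge c\ne0$, since otherwise the line $\mathbb Rx$ would be invariant. Differentiating with respect to the angle yields

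$$\varsigma'\;x\wedge c=D(\varsigma)\;x\wedge x' .$$

The arc of contact points contains $x_e$ and $x_0$, where $\varsigma$ takes the distinct values $s_e$ and $\bar s$. By uniqueness for this differential equation, $D(\varsigma)$ never vanishes on the arc, and $\varsigma$ parametrizes it. By (5), $D$ has the sign of $\Delta$ on the arc.

On the arc, $\psi$ vanishes only at $s_e$, and $\psi(\bar s)>0$ by (4). So $\bar s-s_e$ has the sign of $\psi'(s_e)$, which is the sign of $\Delta$ by (6). Now (2) and (5) show that $\mathcal C$ attracts exactly when $\Delta>0$.

Together with Step 2, this proves the stability claim. With $\varepsilon=\operatorname{sign}\Delta$, we have in all cases

$$\varepsilon D(s_e)>0,\qquad \varepsilon(\mu/2-s_e)>0 . \tag{7}$$

*Step 6: only one equilibrium is encircled.* If $c=0$, the case $0\notin\mathcal R$ cannot occur, because it requires $x\wedge c\ne0$. Then $x_e=0$. If $c\neq0$, consider

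$$Z(\varsigma)=\varepsilon\sqrt\varsigma\,D(\varsigma)-|\operatorname{adj}(M-\varsigma)c| .$$

The norm is convex, because the adjugate is affine in $\varsigma$. Also,

$$\big(\sqrt\varsigma\,D\big)''=\tfrac14\varsigma^{-3/2}\big[15(\varsigma-\mu/2)(\varsigma+\mu/10)-\Delta\big].$$

So $Z$ is strictly concave on the interval $\{\varsigma>0:\varepsilon(\mu/2-\varsigma)>0\}$. By (7), $s_e$ lies in this interval, and $Z=|D|\,(\sqrt\varsigma-|x(\varsigma)|)$ near $s_e$. By (6), $s_e$ is a zero of $Z$ with slope of sign $\varepsilon$.

A strictly concave function has at most one such zero. The parameters therefore determine $s_e$, and hence $x_e=x(s_e)$. This completes the proof of Theorem 1. ∎

### B. Parametric forcing

Rotating $A$, and conjugating it if necessary, we may assume $\Gamma=\Gamma_p>0$ and $b=-\beta>0$. Put $\theta=2\arg A$ and use $2t$ as time. Then

$$\dot s=s(\mu-s+\Gamma\cos\theta),\qquad \dot\theta=\omega:=\nu+bs-\Gamma\sin\theta, \tag{8}$$

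with divergence $\mu-2s$. The equation is odd in $A$. A drifting cycle is therefore symmetric, and it projects to a simple curve around the cylinder $(s,\theta)$. A pair of trapped cycles projects to one simple contractible curve.

Define

$$f=\mu/2+\Gamma\cos\theta,\qquad g=bf+\nu+b\mu/2-\Gamma\sin\theta .$$

The variable $u=\theta+b\log s$ satisfies $\dot u=g$. At a nonzero equilibrium, $g=0$, the divergence is $-2f$, and the Jacobian determinant is $-sg'$.

As $\theta$ increases, $E(\theta)=(f,g)$ runs clockwise around an ellipse. The origin is strictly inside this ellipse exactly when $\Delta<0$, and in that case

$$f'g-fg'>0. \tag{9}$$

Along a solution, put

$$W=\exp\int_0^t(\mu-2s)\,dt,\qquad m=\frac{s^2}{2W},\qquad p=\frac{s\omega}{W}.$$

Direct differentiation gives the key identity

$$(\dot m,\dot p)=2m\,E(\theta). \tag{10}$$

Since $\omega$ increases with $s$, a cycle has at most two transversal crossings with a ray $\theta=\text{const}$. At a zero of $\omega$ on a cycle we have $\dot\omega=sg\neq0$, because the point is not an equilibrium. Hence $\omega\neq0$ on a drifting cycle. On a trapped cycle, $\theta$ has one maximum and one minimum.

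*Step 1: direction of drift.* The function $H=s\omega-bs^2/2$ satisfies $\dot H=(\mu-s)s\omega$. So $s-\mu$ takes both signs on a drifting cycle. In addition, the derivative of $(s-\mu)\exp\int s\,dt$ has the sign of $\cos\theta$.

Consider one turn centered at $\theta=-\pi/2$. At the center, the last function has its maximum if $\omega<0$, and its minimum if $\omega>0$. Thus $s-\mu$ and $\omega$ have opposite signs there. Since $\omega=\nu+\Gamma+bs$ at that point,

$$\operatorname{sign}\omega=\operatorname{sign}(\nu+b\mu+\Gamma).$$

All drifting cycles therefore turn the same way.

If $\omega<0$, then $H<0$, and by (10)

$$(H/W)^{\cdot}=2m(g-bf)<0 .$$

This forces $W(T)<1$, so every such cycle is hyperbolic and attracting. Two of them would bound an annulus without equilibria, which would contain a periodic orbit that is not attracting. So there is at most one. In Steps 2 and 3 we assume $\omega>0$.

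*Step 2: nonhyperbolic drifting cycles.* With $\rho=\log s$, the orbits satisfy

$$\frac{d\rho}{d\theta}=\Phi=\frac{g}{b\omega}-\frac1b,\qquad \Phi_\rho=-\frac{gs}{\omega^2},\qquad \Phi_{\rho\rho}=\Phi_\rho\Big(1-\frac{2bs}{\omega}\Big).$$

By (10), the first variation of $\rho$ with respect to its initial value is $\eta=p(0)/p$. Let $\Pi$ be the return map. Suppose $\Pi'=1$ at a cycle, that is, $W(T)=1$. The standard formula for the second derivative [17] gives

$$\Pi''=\oint\Phi_{\rho\rho}\,\eta\,d\theta=\oint\Big(1-\frac{4bm}{p}\Big)d\eta=4b\,p(0)\oint\frac{m\,dp}{p^{3}} .$$

The curve $(m,p)$ is closed and lies in the half-plane $p>0$. By (10), zero is a positively weighted average of $E$, so $\Delta<0$. By (9), the tangent of this curve turns strictly clockwise through exactly one revolution. The curve is therefore a convex oval traversed clockwise. Green's theorem over its interior gives

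$$\Pi''=-4b\,p(0)\iint p^{-3}\,dm\,dp<0. \tag{11}$$

*Step 3: counting drifting cycles.* Let $d=\Pi-\mathrm{id}$. Since $\partial_\mu\Phi=1/\omega>0$, Lemma A1 applies with $\mu$ as the parameter. Together with (11), it shows that $d\ge0$ between any two cycles.

A third cycle between them would be a local minimum of $d$, contrary to (11). If two cycles exist, neither is nonhyperbolic, since (11) would make $d$ negative on both sides of it. So the inner one repels and the outer one attracts.

A single cycle attracts from the outside, because no equilibria lie above it and large discs are trapping. The drifting cycles are thus as in (a)–(d).

*Step 4: trapped cycles.* Let a trapped cycle span $[\theta_1,\theta_2]$ on the universal cover. Then $g(\theta_1)>0>g(\theta_2)$ and $\theta_2-\theta_1<2\pi$. So $g$ has exactly one zero $\theta_e$ in between, and $g'(\theta_e)<0$. All trapped cycles enclose the corresponding equilibrium and are nested. They run clockwise in the $(\theta,u)$ plane, with $\omega>0$ on the upper arc and $\omega<0$ on the lower arc.

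For a constant $\kappa$, put $\tilde f=f-\kappa g$ and $\mathcal B=s^{-2}e^{2\kappa u}$. The field (8), multiplied by $\mathcal B$, has divergence $-2\tilde f\mathcal B$.

If $\Delta\ge0$, some nontrivial combination of $f$ and $g$ keeps one sign. It must involve $f$, since $g$ changes sign. Dulac's criterion then excludes trapped cycles. So $\Delta<0$. By (9), $f(\theta_e)>0$, the enclosed equilibrium is a sink, and $f/g$ increases on each side of $\theta_e$.

We now adapt Zhang's comparison for Liénard systems [18]. Zegeling [19] used a reduction of this kind for the 1:4 resonance. Take the innermost trapped cycle. It repels on its inner side, so

$$0\le\log W(T)=-2\oint\tilde f\,dt\qquad\text{for every }\kappa .$$

If $(f/g)(\theta_1)\ge(f/g)(\theta_2)$, a value of $\kappa$ between these numbers would make $\tilde f>0$ on $(\theta_1,\theta_2)$, a contradiction. Hence the reverse inequality holds, and we choose $\kappa$ strictly between them. Then $\tilde f$ has zeros $\theta_\pm$ with $\theta_1<\theta_-<\theta_e<\theta_+<\theta_2$, and it is positive between these zeros.

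Define the continuous, piecewise smooth form

$$\alpha=\begin{cases}\tilde f\,d\theta/\omega,&\theta_-\le\theta\le\theta_+,\\ (\tilde f/g)\,du,&\text{otherwise.}\end{cases}$$

It is regular near the cycle and in the annulus out to any other trapped cycle. It equals $\tilde f\,dt$ along orbits and vanishes on $\theta=\theta_\pm$. Its differential is $(\tilde fs/\omega^2)\,d\theta\wedge du$ in the strip and $(f/g)'\,d\theta\wedge du$ outside it. Both coefficients are positive.

Use the section $\{\theta=\theta_-,\ \omega>0\}$, with the $\mathcal B$-weighted flux as the outward coordinate. By Liouville's formula, its return map satisfies $\log\Pi'=-2\int\alpha$, integrated over one turn. By Stokes' theorem, this quantity increases strictly outward.

So $\Pi-\mathrm{id}$ is strictly convex, and it is negative just inside the innermost cycle. That cycle is therefore hyperbolic, repelling and unique.

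*Step 5: coexistence.* Suppose trapped cycles exist. By (9), every equilibrium outside them has positive divergence, as does the origin.

Suppose that there is no drifting cycle, or that the innermost one repels on its inner side. Take a large disc in the first case, and the interior of that cycle in the second. Remove the closed regions bounded by the trapped cycles. The remaining set contradicts Lemma A2. Hence trapped cycles occur only as in (e).

Now let $\Delta>0$. Steps 2 and 4 exclude (c) and (e). In case (d), the inner cycle has $W(T)>1$ and $\omega>0$, so

$$\int_0^T2mE\,dt=\Big(\frac1{W(T)}-1\Big)\big(m(0),p(0)\big),\qquad \int_0^T E\,dt=\Big(-\tfrac12\log W(T),\,2\pi\Big).$$

The filled ellipse thus contains points with $f<0$ on both sides of the line $g=0$. It does not contain the origin, so its whole chord $g=0$ lies in $f<0$. All equilibria then have positive divergence, and the interior of the inner cycle contradicts Lemma A2. This excludes (d).

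*Step 6: three cycles occur.* Choose $\nu$ with $b(\nu+b\mu/2)>\mu/2$, and then $\Gamma$ with $\Delta=0$. There is an angle $\theta_e$ with $f=g=0$ and $g'<0$. The corresponding equilibrium has $s=\mu/2$ and purely imaginary eigenvalues.

For $\kappa=f'(\theta_e)/g'(\theta_e)$, the function $\tilde f$ has a double zero at $\theta_e$, with $\tilde f''=\Gamma^2/g'<0$. The weighted divergence $-2\tilde f\mathcal B$ is then positive nearby, except on a line, so the equilibrium repels.

A small increase of $\Gamma$ makes $\Delta<0$ and turns it into a sink. This creates a trapped cycle, and Step 5 gives (e). The proof of Theorem 2 is complete. ∎

## IV. Discussion

### A. Unlocked oscillations vs. forcing magnitude

For $\beta=0$, Theorem 1 gives a threshold that holds at every additive drive. No attracting limit cycle exists once

$$|\Gamma_p|^2\ge\nu^2+\mu^2/4 .$$

To see that the threshold is sharp, take $\mu=2$, $\Gamma_p=2$ and $\Gamma_a=-3-i\nu$. Then $A=1$ is an equilibrium with zero trace and determinant $\nu^2-1$, and $\Delta=\nu^2-3$. For $\nu>1$ and $\nu\ne\sqrt3$, Theorem 1 shows that it is not a center. Adding $k(A-1)$ to the equation, with $k$ small and of suitable sign, creates a small cycle. This cycle attracts for $\nu>\sqrt3$ and repels for $\nu<\sqrt3$.

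For $\sqrt3<\nu<2$ we have $|\Gamma_p|>|\nu|$, where parametric forcing alone admits no periodic orbit (Sec. III A, Steps 2 and 6). An additive drive can therefore create a stable unlocked response inside the parametric Arnold tongue.

### B. Phase drift and phase trapping

Under purely parametric forcing, every attracting cycle is drifting, whatever the value of $\beta$. The small attracting cycles just constructed are trapped, so their phase stays bounded while their amplitude is modulated. Within Eq. (1), a stable periodic modulation with bounded phase is therefore proof of an additive component. This criterion applies above the Hopf onset, where [5] found the two forcing types hard to distinguish.

### C. Hysteresis between locked and unlocked states

When $\beta\Gamma_a=0$, there is never more than one attracting cycle. Hysteresis between two unlocked responses is thus impossible.

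Under purely parametric forcing, a stable locked state can coexist with an attracting cycle only if $\beta\neq0$. Case (e) shows that this happens for every $\beta\ne0$ at suitable detuning and forcing. The FitzHugh–Nagumo model of [5] has $\beta=-1/\omega_c\neq0$, where $\omega_c$ is the Hopf frequency, so Theorem 2 covers its parametrically forced amplitude equation.

The case in which $\beta$ and $\Gamma_a$ are both nonzero remains open. It includes the additively forced version of that model. Both theorems concern Eq. (1) itself, so they apply equally to other systems it describes, such as parametrically pumped self-oscillators and uniform states of forced oscillatory media.

## Appendix A: Two planar lemmas

The first lemma is a form of the rotated vector field argument [20].

**Lemma A1.** Let $dr/d\varphi=\Phi+k\Psi$ be smooth and $2\pi$-periodic in $\varphi$. Let $r_1<r_2$ be periodic solutions for $k=0$, with $\Psi>0$ on the closed annulus between them. Let $d$ be the return map minus the identity.

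If $d<0$ somewhere between $r_1$ and $r_2$, then for some $k>0$ the annulus contains a periodic solution with $d'=0$ and $d''\ge0$. Nonperiodic solutions lie arbitrarily close to it. If $d>0$ somewhere, the same holds with $k<0$ and $d''\le0$.

*Proof.* Modify $\Phi$ and $\Psi$ away from the annulus so that they are smooth and bounded, with $\inf\Psi>0$. Then $d(r,k)$ is defined everywhere, increases strictly with $k$, and tends uniformly to $+\infty$.

Choose $k>0$ such that the minimum of $d$ on $[r_1(0),r_2(0)]$ is zero. At both endpoints $d>0$. The smallest zero is therefore an interior minimum, with $d>0$ to its left. Its solution stays in the annulus, because for $k>0$ the curves $r_1$ and $r_2$ can be crossed only upward.

The second statement follows by changing the signs of $r$ and $k$. ∎

**Lemma A2.** Let a smooth planar flow have finitely many equilibria. Let $U$ be nonempty, open, bounded and forward invariant. Then the limit set of some orbit in $U$ either is a periodic orbit or contains an equilibrium of nonpositive divergence.

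*Proof.* Otherwise, by the Poincaré–Bendixson theorem, every limit set consists of equilibria of positive divergence and orbits connecting them. Any limit of time averages is an invariant measure on such a set. By Poincaré recurrence, it is supported on the equilibria.

Hence the Jacobian determinant of the flow tends to infinity at every point of $U$. By Fatou's lemma the area of the image of $U$ is unbounded, contrary to forward invariance. ∎

## Appendix B: Moment identities for a nonhyperbolic orbit

Let $\mathcal C$ be a periodic orbit of (3) with $0\notin\mathcal R$ and $\Lambda=0$. Rescale so that $\bar s=1$ and $\mu=2$. Put $N=M-1$, so that $\operatorname{tr}N=2$, $\det N=\Delta$ and $Nx_0=-c$.

We have $x_0\wedge c\ne0$, since otherwise $\mathbb Rx_0$ would be an invariant line meeting $\mathcal R$. If $\Delta=0$, then $N^2=2N$ and so $Mc=3c$, which is the exceptional case. We assume $\Delta\neq0$ and derive a contradiction.

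*Coordinates.* Let $e=(2-N)x_0$, so that $Ne=\Delta x_0$ and $c=e-2x_0$. Write

$$y=x-x_0=ze-\xi x_0,\qquad Q=|y|^2=Cz^2+2Bz\xi+a\xi^2,$$

where $a=|x_0|^2$, $B=-x_0\cdot e$ and $C=|e|^2$. By (4), $\delta=1-a$ lies in $(0,1)$. With $\sigma=s-1$ and $\Omega=\Delta+2B$, the equations become

$$\dot h=h\sigma,\qquad (hz)^{\cdot}=h\xi,\qquad (h\xi)^{\cdot}=hF,$$

$$F=\sigma+2\xi-\Delta z=Q-\delta+2\delta\xi-\Omega z. \tag{B1}$$

Define

$$\langle\phi\rangle=\frac{\oint h^3\phi\,dt}{\oint h^3z^2\,dt},\qquad m_{ij}=\langle z^i\xi^j\rangle,\qquad \lambda=-m_{30},\qquad P=m_{02}-\tfrac12m_{03}.$$

In particular $m_{20}=1$.

*Identities.* Periodicity of $h^3z^i\xi^j$ gives

$$\big\langle i z^{i-1}\xi^{j+1}+jz^i\xi^{j-1}F+(3-i-j)z^i\xi^j\sigma\big\rangle=0 .$$

Substituting $\sigma=F-2\xi+\Delta z$, we obtain in turn:

| $(i,j)$ | Identity |
|---|---|
| $(3,0)$ | $m_{21}=0$ |
| $(2,1)$ | $\langle z^2F\rangle=-2m_{12}$ |
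| $(1,2)$ | $\langle z\xi F\rangle=-m_{03}/2$ |
| $(0,3)$ | $\langle \xi^2F\rangle=0$ |
| $(2,0)$ | $m_{11}=m_{12}+\Delta\lambda/2$ |
| $(1,1)$ | $\langle zF\rangle=2m_{12}-P$ |
| $(0,2)$ | $\langle\xi F\rangle=m_{03}-\Delta m_{12}/2$ |
| $(1,0)$ | $m_{01}=2P-2\Delta(1-\lambda)$ |
| $(0,1)$ | $\langle F\rangle=4P-\Delta m_{12}-\Delta^2\lambda$ |
| $(0,0)$ | $m_{10}=m_{12}+\Delta\lambda-4(1-\lambda)$ |

The last line uses division by $\Delta$.

Now evaluate $\langle\xi F\rangle$ and $\langle zF\rangle$ from the last expression in (B1), and compare with the table. After another division by $\Delta$ in the first comparison, we find

$$m_{12}=4\delta(1-\lambda)-\Omega\lambda,\qquad P=\Omega(1-\lambda)+C\lambda. \tag{B2}$$

Multiplying (B1) by $z^2$, $z\xi$ and $\xi^2$ gives

$$\begin{aligned}G:=\langle(Q-\delta)z^2\rangle&=\Omega\lambda-8\delta(1-\lambda),\\ \langle(Q-\delta)z\xi\rangle&=-m_{03}/2-2\delta m_{12},\\ \langle(Q-\delta)\xi^2\rangle&=-2\delta m_{03}+\Omega m_{12}.\end{aligned} \tag{B3}$$

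For real $\gamma$, put

$$\chi=\gamma^2+2\delta\gamma+\Omega,\qquad q=|e+\gamma x_0|^2=C-2B\gamma+a\gamma^2 .$$

Since $m_{11}+B\lambda=-G/2$, (B2) gives

$$\langle(\xi+\gamma z)^2\rangle-\lambda q=\tfrac12m_{03}+\Omega(1-\lambda)-\gamma G+\gamma^2(1-a\lambda).$$

Multiply this by $2(\gamma+2\delta)$ and add $\langle(Q-\delta)(\xi+\gamma z)^2\rangle$, computed from (B3). The moment $m_{03}$ cancels, leaving

$$\big\langle(Q+2\gamma+3\delta)(\xi+\gamma z)^2\big\rangle=2(\gamma+2\delta)\lambda q+\chi\,\big[2\gamma(1-a\lambda)-G\big]. \tag{B4}$$

*Two inequalities.* Let $R=\langle Qz^2\rangle>0$. By (B3) and the Cauchy–Schwarz inequality,

$$R=G+\delta=(\Omega+8\delta)\lambda-7\delta\ \ge\ |\langle z^2y\rangle|^2=C\lambda^2. \tag{B5}$$

On the line $\mathbb Rc$, the contact polynomial is $\tau\,c\wedge Mc$. It has no simple zero in $\mathcal R$, so this line misses the interior of $\mathcal R$.

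The line is the zero set of $1+2z-\xi$, and this function equals $1$ at $x_0$. It is therefore positive on $\mathcal C$, except at one point at most. Hence

$$0<\langle(1+2z-\xi)z^2\rangle=1-2\lambda .$$

*The case $\lambda\le0$.* Since $R>0$, (B5) forces $\Omega<0$. So $\chi$ has a root $\gamma>0$. At that root the left side of (B4) is positive and the right side is nonpositive, a contradiction.

*The case $0<\lambda<1/2$.* Take $\gamma=-3\delta/2$, so that $\chi=\Omega-3\delta^2/4$. Equation (B4) yields

$$0\le\delta\lambda^2q-\lambda\chi\,(R+2\delta-3\delta a\lambda). \tag{B6}$$

By (B5) and the bound $a\delta\le1/4$,

$$\begin{aligned}\lambda\chi&=R+7\delta-8\delta\lambda-\tfrac34\delta^2\lambda>2\delta,\\ R+2\delta-3\delta a\lambda&>R+\delta/2,\\ \lambda^2q&\le2C\lambda^2+2a\gamma^2\lambda^2\le2R+\tfrac98a\delta^2<2R+\delta .\end{aligned}$$

The right side of (B6) is therefore less than $\delta(2R+\delta)-2\delta(R+\delta/2)=0$. This contradiction completes the proof. ∎
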